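# A short proof of the Kleinbock–Margulis effective equidistribution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Kleinbock and Margulis on effective equidistribution of multiparameter diagonal translates in the space of lattices. The quantitative nondivergence theorem, and the representation theory needed to apply it, are replaced by a union bound over lattice vectors. The thickening argument is replaced by one integration by parts. In dimension at least three, the proof quotes no mixing rate or spectral gap.

## 1. Introduction

Fix $m,n\ge1$ and put $k=m+n$ and $G=\mathrm{SL}_k(\mathbb R)$. Let $X=G/\mathrm{SL}_k(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^k$, with invariant probability measure $\mu$. Let $M$ be the space of real $m\times n$ matrices, with Lebesgue measure. Let $\mathfrak a^+$ be the set of $\mathbf t\in(0,\infty)^k$ with $t_1+\dots+t_m=t_{m+1}+\dots+t_k$. For $Y\in M$ and $\mathbf t\in\mathfrak a^+$ put
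$$
u_Y=\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix},\qquad
g_{\mathbf t}=\operatorname{diag}(e^{t_1},\dots,e^{t_m},e^{-t_{m+1}},\dots,e^{-t_k}),\qquad
\lfloor\mathbf t\rfloor=\min_i t_i .
$$
We write $|\cdot|$ for the largest absolute value of an entry of a vector or matrix. For $x\in X$ let $\delta(x)=\min\{|v|:v\in x\setminus\{0\}\}$.

**Theorem.** *There is $\gamma=\gamma(k)>0$ with the following property. For all $f\in C_c^\infty(M)$ and $\psi\in C_c^\infty(X)$ there is $C=C(f,\psi)$ such that, for all $z\in X$ and $\mathbf t\in\mathfrak a^+$,*
$$
\left|\int_M f(Y)\,\psi(g_{\mathbf t}u_Yz)\,dY-\int_M f\,dY\int_X\psi\,d\mu\right|
\le C\,\delta(z)^{-2k}\,e^{-\gamma\lfloor\mathbf t\rfloor}.
$$
*For $k\ge3$ one can take $\gamma=1/(3k^3)$.*

The function $\delta$ is positive and continuous, so it is bounded below on every compact subset of $X$. The statement therefore contains [KM12, Theorem 1.3] in full.

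### Earlier proofs

The case $t_1=\dots=t_m$, $t_{m+1}=\dots=t_k$, which covers $k=2$, is in [KM96]. Equidistribution for general $\mathbf t$, without a rate, is due to Kleinbock and Weiss [KW]. The rate was obtained by Kleinbock and Margulis [KM12], using four ingredients:

1. the quantitative nondivergence theorem of [KM98], whose proof uses $(C,\alpha)$-good functions and an induction over flags of sublattices;
2. an expansion estimate from [KW] for all the representations $\bigwedge^j\mathbb R^k$, needed to check the hypotheses of that theorem;
3. thickening, which uses a local product decomposition of Haar measure and Sobolev estimates for shrinking bump functions;
4. exponential mixing of the $G$-action on $X$.

The later proofs known to me aim at greater generality. Shi [Sh] treats semisimple groups, using quantitative nonescape of mass, thickening and the spectral gap. Zhang [Zh] treats fractal measures when $n=1$, and reproves the nondivergence step with Benoist–Quint height functions and random walks. The multiple equidistribution theorem of Björklund and Gorodnik [BG23] takes the single-translate estimate as an input.

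### What is new

The contribution is the proof. Its main point is that **ingredients 1 and 2 are unnecessary**. It is enough to add up, over individual lattice vectors, the measure of the set of $Y$ for which that vector becomes short (Lemma 1). This even improves the exponent in [KM12, Corollary 3.4] from $1/(mn(k-1))$ to $m$.

Ingredient 3 is replaced by a derivative bound for an average with one fixed weight (Lemma 2). Only first derivatives occur.

Of ingredient 4 we need only the decay of one correlation along one unipotent flow. For $k\ge3$, which is the range in which [KM12] was new, we prove this directly in §5. For $k=2$ we quote the classical mixing rate of the horocycle flow. A reader who grants ingredient 4, as [KM12] does, can stop after §4.

**Borrowed ideas.** The factorization of $g_{\mathbf t}$ in §4 and the injectivity argument in Lemma 3 come from [KM12], and are proved here. The count in Lemma 1 is modelled on the convergence half of the Khintchine–Groshev theorem. Related first-moment bounds for Siegel transforms appear in [AGT] and [BG19]. Equicontinuity of expanding averages is the idea behind Coudène's proof [Co] of unique ergodicity of horocycle flows. The argument in §5 is a version of the $\mathrm{SL}_2\ltimes\mathbb R^2$ argument of Kazhdan and Howe; see [HT, Chapter V].

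## 2. Conventions and inputs

We may assume that $f$ and $\psi$ are real. Subtracting a constant, we assume from now on that **$\psi$ is smooth, constant outside a compact set, and has integral zero**. Fix $b\ge1$ such that $f$ is supported in $B=\{Y\in M:|Y|\le b\}$. Implied constants depend only on $m,n,f,\psi$.

The group $G$ acts unitarily on $L^2(X)$ by $(g\varphi)(x)=\varphi(g^{-1}x)$. For smooth $\varphi$ and $W\in\mathfrak{sl}_k(\mathbb R)$ put
$$
\partial_W\varphi(x)=\frac{d}{d\tau}\Big|_{\tau=0}\varphi(e^{\tau W}x),\qquad
\|\varphi\|_{C^1}=\|\varphi\|_\infty+\sup_{|W|\le1}\|\partial_W\varphi\|_\infty .
$$
Then $\partial_W\varphi$ is linear in $W$, and
$$
|\varphi(e^Wx)-\varphi(x)|\le|W|\,\|\varphi\|_{C^1}. \tag{1}
$$

We use Minkowski's second theorem [Ca, Chapter VIII]: *the product of the successive minima of a unimodular lattice, for the norm $|\cdot|$, is at most $1$.* In particular $\delta\le1$ on $X$.

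Let $h_s=I+sE_{1k}$, where $E_{1k}$ is the matrix unit. Thus $h_s=u_Y$ when $Y_{1n}=s$ and all other entries of $Y$ vanish.

**Proposition D.** *There is $\kappa\in(0,1)$, depending only on $k$, such that*
$$
|\langle h_s\psi,\psi\rangle|\ll|s|^{-\kappa}\qquad(s\ne0).
$$

For $k=2$ this is the polynomial mixing of the horocycle flow of the modular surface, proved in [Ra]. For $k\ge3$ we prove it in §5, with $\kappa=1/3$.

## 3. Three lemmas

### Short vectors are rare

**Lemma 1.** *For all $\mathbf t\in\mathfrak a^+$, $z\in X$ and $\varepsilon>0$,*
$$
\operatorname{vol}\{Y\in B:\delta(g_{\mathbf t}u_Yz)<\varepsilon\}\ll\delta(z)^{-2k}\varepsilon^m .
$$

*Proof.* Put $\rho=\delta(z)\le1$ and $S=t_1+\dots+t_m=t_{m+1}+\dots+t_k$. We may assume $\varepsilon\le\rho/2$, since otherwise the right side is at least $2^{-m}$.

Write a nonzero vector of $z$ as $v=(p,q)\in\mathbb R^m\times\mathbb R^n$. Let $B_v$ be the set of $Y\in B$ with $|g_{\mathbf t}u_Yv|<\varepsilon$, that is,
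$$
|p_i+(Yq)_i|<\varepsilon e^{-t_i}\quad(1\le i\le m),\qquad
|q_j|<\varepsilon e^{t_{m+j}}\quad(1\le j\le n). \tag{2}
$$
Let $V$ be the set of nonzero $v\in z$ with $B_v\neq\emptyset$. The set to be measured is $\bigcup_{v\in V}B_v$.

For $v\in V$, (2) gives $|v|\le nb|q|+\varepsilon$. Since $\varepsilon\le\rho/2\le|v|/2$, we get
$$
\rho\le|v|\le2nb\,|q|. \tag{3}
$$
Choose $j$ with $|q_j|=|q|$. Once the other columns of $Y$ are fixed, (2) confines each $Y_{ij}$ to an interval of length $2\varepsilon e^{-t_i}/|q|$. Hence
$$
\operatorname{vol}(B_v)\ll\varepsilon^me^{-S}|q|^{-m}.
$$
It remains to show that $\sum_{v\in V}|q|^{-m}\ll\rho^{-2k}e^S$.

All the vectors $q$ in this sum lie in the box $\prod_j[-e^{t_{m+j}},e^{t_{m+j}}]$. Since every $t_{m+j}$ is positive, this box is covered by $O(e^S)$ unit cubes. For such a cube $Q$, let $V_Q=\{(p,q)\in V:q\in Q\}$. This set is finite by (3). Suppose it is nonempty, and let $r$ be the least value of $|q|$ on it.

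By (3), we have $r\gg\rho$, and $|p|\ll r+1$ on $V_Q$. Thus $V_Q$ is a $\rho$-separated subset of a box with $m$ sides of length $O(r+1)$ and $n$ sides of length $1$. It has $O(\rho^{-k}(r+1)^m)$ elements, so
$$
\sum_{v\in V_Q}|q|^{-m}\ll\rho^{-k}\Big(\frac{r+1}{r}\Big)^m\ll\rho^{-k-m}\le\rho^{-2k}.
$$
Summing over the cubes finishes the proof. ∎

### An averaged test function

For $R\ge1$ let $a_R=\operatorname{diag}(R^{n/k}I_m,R^{-m/k}I_n)\in G$. In block form,
$$
a_R\begin{pmatrix}W_1&W_2\\W_3&W_4\end{pmatrix}a_R^{-1}
=\begin{pmatrix}W_1&RW_2\\R^{-1}W_3&W_4\end{pmatrix}. \tag{4}
$$
Fix once and for all a smooth probability density $\theta_0$ on $\mathbb R$ supported in $[-1,1]$. Put $\theta(Y)=\prod_{i,j}\theta_0(Y_{ij})$ and
$$
\Psi_R(x)=\int_M\theta(Y)\,\psi(a_Ru_Yx)\,dY .
$$

**Lemma 2.** *For all $R\ge1$ we have $\|\Psi_R\|_{C^1}\ll1$ and $\|\Psi_R\|_2\ll R^{-\kappa/2}$.*

*Proof.* Clearly $\|\Psi_R\|_\infty\le\|\psi\|_\infty$. Let $|W|\le1$, and write
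$$
u_YWu_Y^{-1}=W'(Y)+\begin{pmatrix}0&Z(Y)\\0&0\end{pmatrix},
$$
where the upper right block of $W'(Y)$ is zero. The entries of $W'$ and $Z$ are polynomials in $Y$ of degree at most two, with bounded coefficients. Differentiating under the integral sign gives
$$
\partial_W\Psi_R(x)=\int_M\theta(Y)\,\big(\partial_{a_RW'(Y)a_R^{-1}}\psi\big)(a_Ru_Yx)\,dY
+\sum_{i,j}\int_M\theta(Y)Z_{ij}(Y)\,\frac{\partial}{\partial Y_{ij}}\big[\psi(a_Ru_Yx)\big]\,dY .
$$
By (4), $|a_RW'(Y)a_R^{-1}|\le|W'(Y)|$, so the first integral is $O(1)$. In each remaining integral, integration by parts moves the derivative onto $\theta Z_{ij}$, so these are $O(1)$ too. This proves the first bound.

For the second, put $\varphi(x)=\int\theta_0(y)\psi(h_{Ry}x)\,dy$. We have $a_Ru_Y=u_{RY}a_R$. Integrating first over the entry $Y_{1n}$ therefore shows that $\Psi_R$ is an average of $G$-translates of $\varphi$. By Proposition D, and since $\kappa<1$,
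$$
\|\Psi_R\|_2^2\le\|\varphi\|_2^2
=\iint\theta_0(y)\theta_0(y')\,\langle h_{R(y'-y)}\psi,\psi\rangle\,dy\,dy'
\ll\iint_{[-1,1]^2}\frac{dy\,dy'}{R^{\kappa}|y-y'|^{\kappa}}\ll R^{-\kappa}.\qquad∎
$$

### From $L^2$ bounds to pointwise bounds

**Lemma 3.** *If $\varphi$ is a smooth function on $X$ and $\delta(x)\ge\varepsilon>0$, then*
$$
|\varphi(x)|\ll\varepsilon^k\|\varphi\|_{C^1}+\varepsilon^{-k(k^2-1)/2}\|\varphi\|_2 .
$$

*Proof.* By Minkowski's theorem, $x$ contains $k$ linearly independent vectors $v$ with $|v|\le\varepsilon^{1-k}$. Suppose that $gx=x$ and $|g-I|<\varepsilon^k/k$. For each of these $v$, the vector $gv-v$ lies in $x$ and has norm less than $\varepsilon$, so it is zero. Hence $g=I$.

It follows that $g\mapsto gx$ is injective on $U=\{e^W:|W|<c\varepsilon^k\}$, where $c=c(k)\in(0,1)$ is small. So $\mu(Ux)$ equals the suitably normalized Haar measure of $U$. As $\dim G=k^2-1$, this is $\gg\varepsilon^{k(k^2-1)}$.

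By (1), $|\varphi(x)|\le\varepsilon^k\|\varphi\|_{C^1}+|\varphi(y)|$ for every $y\in Ux$. Average over $y\in Ux$. By the Cauchy–Schwarz inequality, the average of $|\varphi(y)|$ is at most $\mu(Ux)^{-1/2}\|\varphi\|_2$. ∎

## 4. Proof of the theorem

We must bound $\mathcal I=\int_Mf(Y)\psi(g_{\mathbf t}u_Yz)\,dY$. Put $T=\lfloor\mathbf t\rfloor$ and $R=e^T$. Then $g_{\mathbf t}=a_Rg_{\mathbf s}$, where
$$
s_i=t_i-\tfrac nkT\ge\tfrac mkT\quad(1\le i\le m),\qquad
s_{m+j}=t_{m+j}-\tfrac mkT\ge\tfrac nkT\quad(1\le j\le n).
$$
In particular $\mathbf s\in\mathfrak a^+$ and $s_i+s_{m+j}\ge T$.

For $Z\in M$ define $Z'\in M$ by $Z'_{ij}=e^{-s_i-s_{m+j}}Z_{ij}$. Then $a_Ru_Z\,g_{\mathbf s}u_Y=g_{\mathbf t}u_{Y+Z'}$. If $Z\in\operatorname{supp}\theta$, then $|Z'|\le R^{-1}$, and so $\|f(\cdot-Z')-f\|_{L^1}\ll R^{-1}$. Therefore
$$
\int_Mf(Y)\,\Psi_R(g_{\mathbf s}u_Yz)\,dY
=\int_M\theta(Z)\int_Mf(Y-Z')\,\psi(g_{\mathbf t}u_Yz)\,dY\,dZ
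=\mathcal I+O(R^{-1}). \tag{5}
$$

Take $\varepsilon=R^{-\kappa/k^3}$, so that $R^{-\kappa/2}=\varepsilon^{k^3/2}$. By Lemmas 2 and 3,
$$
|\Psi_R(x)|\ll\varepsilon^k+\varepsilon^{-k(k^2-1)/2}\,\varepsilon^{k^3/2}
=\varepsilon^k+\varepsilon^{k/2}\ll\varepsilon\qquad\text{whenever }\delta(x)\ge\varepsilon .
$$
By Lemma 1, this applies to $x=g_{\mathbf s}u_Yz$ for all $Y\in B$ outside a set of volume $O(\delta(z)^{-2k}\varepsilon^m)$. On that set we use $|\Psi_R|\le\|\psi\|_\infty$. Now (5) gives
$$
|\mathcal I|\ll R^{-1}+\varepsilon+\delta(z)^{-2k}\varepsilon^m
\ll\delta(z)^{-2k}\varepsilon=\delta(z)^{-2k}e^{-\kappa\lfloor\mathbf t\rfloor/k^3}.
$$
This is the theorem, with $\gamma=\kappa/k^3$. ∎

## 5. Proof of Proposition D for $k\ge3$

We use two qualitative textbook facts.

* **The spectral theorem** [Fo, §4.4]. Every strongly continuous unitary representation of $\mathbb R^2$ has the form $\xi\mapsto\int e^{i\xi\cdot v}\,dP(v)$ for a unique projection-valued measure $P$ on $\mathbb R^2$.
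* **Moore's ergodicity theorem** [Mo]. A function in $L^2(X)$ that is invariant under a noncompact closed subgroup of $G$ is constant.

Identify $\mathbb R^2$ with the span of $e_1$ and $e_k$. Identify $\mathrm{SL}_2(\mathbb R)$ with the subgroup of $G$ that preserves this plane and fixes $e_2,\dots,e_{k-1}$. Then $h_s$ is the shear $(x,y)\mapsto(x+sy,y)$.

For $\xi\in\mathbb R^2$ put $w_\xi=I+e_2\xi^{\mathsf T}$. Since $k\ge3$, we have $\xi^{\mathsf T}e_2=0$, so these matrices form a closed subgroup of $G$ isomorphic to $\mathbb R^2$. Let $P$ be its projection-valued measure on the functions of integral zero in $L^2(X)$. Moore's theorem gives $P(\{0\})=0$.

For $g\in\mathrm{SL}_2(\mathbb R)$ we have $gw_\xi g^{-1}=w_{(g^{-1})^{\mathsf T}\xi}$. By uniqueness of $P$,
$$
gP(A)g^{-1}=P(gA)\qquad\text{for every Borel set }A\subset\mathbb R^2. \tag{6}
$$

We may assume $|s|\ge8$, as the proposition is trivial otherwise. Consider the thin double cone
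$$
\Sigma=\{(x,y)\neq0:|x|\ge|sy|/2\},
$$
and let $\Sigma'$ be its complement in $\mathbb R^2\setminus\{0\}$. If $|x|<|sy|/2$, then $|x+sy|>|sy|/2$. Thus $h_s\Sigma'\subset\Sigma$, and by (6) the vector $h_sP(\Sigma')\psi$ lies in the range of $P(\Sigma)$. Since $\psi=P(\Sigma)\psi+P(\Sigma')\psi$, we get
$$
|\langle h_s\psi,\psi\rangle|
\le|\langle h_sP(\Sigma)\psi,\psi\rangle|+|\langle h_sP(\Sigma')\psi,P(\Sigma)\psi\rangle|
\le2\|\psi\|_2\,\|P(\Sigma)\psi\|_2 . \tag{7}
$$

Let $J$ be the integer part of $|s|^{2/3}$. For $0\le j<J$, let $r_j\in\mathrm{SL}_2(\mathbb R)$ be the rotation through the angle $4j/|s|$. The lines in $\Sigma$ make an angle less than $2/|s|$ with the first axis, and $4J/|s|\le2<\pi$. So the $J$ cones $r_j\Sigma$ are pairwise disjoint, and one of them satisfies $\|P(r_j\Sigma)\psi\|_2^2\le\|\psi\|_2^2/J$. For this $j$, (6) and (1) give
$$
\|P(\Sigma)\psi\|_2=\|P(r_j\Sigma)\,r_j\psi\|_2
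\le\|P(r_j\Sigma)\psi\|_2+\|r_j\psi-\psi\|_2
\ll J^{-1/2}+\frac J{|s|}\ll|s|^{-1/3}.
$$
Together with (7), this proves Proposition D with $\kappa=1/3$. Hence $\gamma=1/(3k^3)$ is admissible for $k\ge3$. ∎
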